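\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\SAMP}{\mathrm{SAMP}}
\newcommand{\MQ}{\mathrm{MQ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmin}{p_{\min}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hN}{\widehat{N}}

\title{Relative-error testing of halfspaces by rotating two samples}
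\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, De, Huang, Nadimpalli, Servedio and Yang \cite{CDHNSY26b} proved that
halfspaces over Gaussian space can be tested to relative error $\eps$ with
$O(\eps^{-14}\log^{13}(1/p))$ oracle calls, given an estimate of the volume $p$
of the input function. Their proof goes through surface area testing and the
sharp stability theorem for Gaussian isoperimetry.

We give a short proof that uses neither, and that lowers the bound to
$O(\eps^{-8}\log^4(2/p))$. The tester draws two positive samples, rotates the
pair by a small angle, and queries the two new points. Its analysis rests on an
inequality between four bits, together with hypercontractivity. We also reprove
the other two testing theorems of \cite{CDHNSY26b}. For the one in which the
volume is unknown, we remove the dependence on the dimension.
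\end{abstract}

\section{Introduction}

A property tester in the standard model may treat every sufficiently sparse
function as the constant $0$. The \emph{relative-error} model of
\cite{CDHLNSY25} was designed to say something about such functions. This paper
concerns its Gaussian version. The input is a measurable $f:\R^n\to\{0,1\}$ of
\emph{volume} $p=\Vol(f):=\Pr_{\bx\sim N(0,I_n)}[f(\bx)=1]>0$, and the model has
two features:
\begin{itemize}
\item Distance is measured in units of $p$. We call $f$ \emph{$\eps$-far} if
$\Pr_{\bx\sim N(0,I_n)}[f(\bx)\neq g(\bx)]\ge\eps p$ for every halfspace $g$.
\item The tester has a black-box oracle $\MQ(f)$, and also an oracle $\SAMP(f)$
that draws from $N(0,I_n)$ conditioned on $f=1$.
\end{itemize}
An \emph{$\eps$-tester} accepts each halfspace, and rejects each $\eps$-far
function, with probability at least $9/10$.

\medskip\noindent{\bf Halfspace testing in the standard model.}
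Two ways of testing Gaussian halfspaces with $\mathrm{poly}(1/\eps)$ queries are
well known. Matulef, O'Donnell, Rubinfeld and Servedio \cite{MORS10} check that
the level-$1$ Hermite weight is as large as the volume allows. Mossel and Neeman
\cite{MN15} check that the noise sensitivity is as small as the volume allows.
The structural fact behind the first test is elementary. The one behind the
second is a stability theorem for Borell's inequality, which is much harder.
(Jones \cite{Jones26} recently found a simpler proof of a non-quantitative
version of it.)

\medskip\noindent{\bf Halfspace testing with relative error.}
Over $\{0,1\}^n$ the problem needs $\tilde\Omega(\log n)$ oracle calls
\cite{CDHNSY26a}. Over Gaussian space, \cite{CDHNSY26b} gave three testers. The
first, whose guarantee we regard as their main theorem, is the only one with cost
independent of $n$. It takes the noise sensitivity route, and its analysis
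combines Ledoux's inequality \cite{Led94}, Neeman's converse to it \cite{Nee14},
and the sharp isoperimetric stability theorem of Barchiesi, Brancolini and Julin
\cite{BBJ17}. The other two testers estimate the level-$1$ weight, and draw at
least $\sqrt n$ samples to do so.

\subsection{Our contributions: A dimension-free test without surface area}

We show that two queries per pair of samples give access to the level-$1$ weight
of a sparse function, at a cost independent of $n$. This opens the elementary
route to the main theorem of \cite{CDHNSY26b}. Throughout, $\eps\in(0,1]$.

\begin{theorem}[Known volume]\label{thm:1}
There is an $\eps$-tester which, given $\hat p$ with
$p/(1+\zeta)\le\hat p\le(1+\zeta)p$ for $\zeta=\eps^2/80$, makes
$O(\eps^{-8}\log^4(2/p))$ calls to $\SAMP(f)$ and $\MQ(f)$.
\end{theorem}

The bound in \cite{CDHNSY26b} is $O(\eps^{-14}\log^{13}(1/p))$, under the
stronger assumption $\zeta=c\eps^2/\log^2(1/p)$. Our proof occupies
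Section~\ref{sec:known}. It quotes only the Hermite formula for noise stability
and hypercontractivity. The same lemmas give the other two testing theorems of
\cite{CDHNSY26b} with little further work.

\begin{theorem}[Known volume, samples only]\label{thm:2}
There is an $\eps$-tester which, given $\hat p$ as in Theorem~\ref{thm:1}, makes
$O(\eps^{-2}\sqrt n+\eps^{-4}\log^2(2/p))$ calls to $\SAMP(f)$ and none to
$\MQ(f)$.
\end{theorem}

\begin{theorem}[Unknown volume]\label{thm:3}
There is an $\eps$-tester which, given only a number $\pmin\in(0,p]$, makes
$O(\eps^{-8}\log^4(2/\pmin))$ calls to $\SAMP(f)$ and $\MQ(f)$.
\end{theorem}

Compared with \cite{CDHNSY26b}, Theorem~\ref{thm:2} tolerates a coarser $\hat p$
and drops a term $\tilde\Theta(\sqrt n/\eps^7)$. Theorem~\ref{thm:3} replaces the
bound $\Theta\big(\eps^{-2}\sqrt{n\log(1/\pmin)}+\eps^{-12}\log^6(1/\pmin)\big)$
by one that does not involve $n$.

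\begin{remark}
The bounds in \cite{CDHNSY26b} treat $\log(1/p)$ as at least a constant, which is
why we write $\log(2/p)$. For large $p$, the accuracy of $\hat p$ in
Theorem~\ref{thm:1} is immaterial anyway. Indeed, $O(1)$ queries at Gaussian
points distinguish $p\le0.1$ from $p\ge0.3$, and when $p\ge0.1$ the tester can
compute its own $\hat p$ from $O(\eps^{-4})$ such queries.
\end{remark}

\section{Technical overview}

\subsection{Testing with queries and samples: Overview of Theorem~\ref{thm:1}}

Let $W$ be the squared length of the mean of $\SAMP(f)$, that is, the level-$1$
weight of $f$ divided by $p^2$. Every halfspace of volume $p$ has the same value
$W=V(p)$, while an $\eps$-far function has $W\le V(p)-\Omega(\eps^2)$. This
criterion is due to \cite{MORS10} (see also \cite{Eld15}), and its relative-error
form is due to \cite{CDHNSY26b}. We prove it in Lemma~\ref{lem:gap}, by a
shortened version of their argument.

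The task is therefore to estimate $W$. For small $\rho$, two $\rho$-correlated
Gaussians both satisfy $f$ with probability about $p^2(1+\rho W)$. This is how
\cite{MORS10} estimate the level-$1$ weight. For sparse $f$, however, the event
is too rare to observe, even if one of the two points is drawn from $\SAMP(f)$.

Our way around this is to rotate an independent pair $(\bx,\by)$ by the angle
$\arcsin\rho$, obtaining another independent pair $(\bx',\by')$. The points
$\bx'$ and $\by$ are $\rho$-correlated. We cannot sample from the event
$f(\bx')=f(\by)=1$. We can sample from each of the events $f(\bx)=f(\by)=1$ and
$f(\bx')=f(\by')=1$, so inclusion--exclusion measures the part of the first event
that these two cover. The uncovered part only makes us underestimate $W$, which
does no harm to soundness. For a halfspace, convexity shows that the uncovered
part is of second order in $\rho$.

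Rotating a pair of Gaussians is a familiar device, used for example in the
Maurey--Pisier concentration argument \cite{Pis86} and by Kindler and O'Donnell
\cite{KO12}. The new ingredient here is the estimator of Lemma~\ref{lem:four}.

\subsection{Testing with samples only: Overview of Theorem~\ref{thm:2}}

Without queries, $W$ is estimated by the inner product of two empirical means.
This is the algorithm of \cite{CDHNSY26b}, who take the statistic from
\cite{DNS23,DLNS24}. We only shorten its analysis.

\subsection{Testing with unknown volume: Overview of Theorem~\ref{thm:3}}

By Borell's inequality, noise sensitivity gives an estimate of $V(p)$ that is
accurate for halfspaces and is never much too small. Comparing it with an
estimate of $W$ removes the need for $\hat p$. This idea is from
\cite{CDHNSY26b}. We carry it out with our estimator of $W$, and with an exact
formula for halfspaces in place of surface area bounds.

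\section{Preliminaries for Gaussian relative-error testing}

Random points and bits are set in boldface. A \emph{halfspace} is the indicator
of a set $\{x:w\cdot x\ge\tau\}$, where $w=0$ is allowed. Let $\varphi$ and
$\Phi$ be the standard normal density and distribution function. For $0<p<1$ put
\[
t:=\Phi^{-1}(1-p),\qquad \psi:=\varphi(t)/p,\qquad V(p):=\psi^2 .
\]
We extend $V$ continuously by $V(1):=0$, and take $\psi=0$ when $p=1$. We also
put
\[
\mu:=\E_{\bx\sim\SAMP(f)}[\bx],\qquad W:=\|\mu\|^2,\qquad \eta:=\eps^2/40 .
\]
The letter $L$ always denotes a number with $L\ge\max\{1,\ln(1/p)\}$.

\medskip\noindent{\bf Noise stability.}
Two standard Gaussian vectors are \emph{$\rho$-correlated} if they are jointly
Gaussian with cross-covariance $\rho I_n$. For such a pair $(\bx,\by)$, define
\[
S(\rho):=p^{-2}\,\E[f(\bx)f(\by)].
\]
Let $\hat f(\alpha)$, for $\alpha\in\mathbb{N}^n$, be the coefficients of $f$ in
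the orthonormal Hermite basis. Set
$w_j:=p^{-2}\sum_{|\alpha|=j}\hat f(\alpha)^2$, so that $w_0=1$ and $w_1=W$. We
use two textbook facts (see Chapter~11 of \cite{OD14}).

\begin{fact}[Hermite formula]\label{fact:hermite}
$S(\rho)=\sum_{j\ge0}w_j\rho^j$ for all $\rho\in[-1,1]$.
\end{fact}

\begin{fact}[Hypercontractivity \cite{Nel73}]\label{fact:hyper}
If $\bx,\by$ are $r$-correlated with $r\in[0,1]$, then
$\E[f(\bx)f(\by)]\le\|f\|_{1+r}^2=p^{2/(1+r)}$.
\end{fact}

\section{Testing with known volume via four points: Proof of
Theorem~\ref{thm:1}}\label{sec:known}

\subsection{Structural ingredients}

\begin{lemma}\label{lem:V}
For $0<p<1$ we have $0\le\psi(\psi-t)\le1$. For all $p,q\in(0,1]$ we have
$|V(p)-V(q)|\le2|\ln(p/q)|$. In particular, $V(p)\le2L$.
\end{lemma}

\begin{proof}
A standard normal variable conditioned to exceed $t$ has mean $\psi$ and variance
$1-\psi(\psi-t)$. The mean is at least $t$ and the variance is nonnegative, which
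gives the first claim. Since $d\varphi(t)/dp=t$, we have $d\psi/dp=(t-\psi)/p$.
Hence $dV/d(\ln p)=-2\psi(\psi-t)\in[-2,0]$, which gives the second. For the
third, take $q=1$.
\end{proof}

\begin{lemma}\label{lem:gap}
Every $f$ has $W\le V(p)$, with equality for halfspaces. If $f$ is $\eps$-far,
then $W\le V(p)-\eps^2/8$.
\end{lemma}

\begin{proof}
If $p=1$, then $W=V(p)=0$ and $f$ is not $\eps$-far, so assume $p<1$. A halfspace
with inward unit normal $u$ has $\mu=\psi u$, and hence $W=V(p)$.

For general $f$, pick a unit vector $u$ with $u\cdot\mu=\|\mu\|$. Let
$A=f^{-1}(1)$ and $H=\{x:u\cdot x\ge t\}$. Both sets have volume $p$, so
$A\setminus H$ and $H\setminus A$ have a common volume $\delta$. For
$\bx\sim N(0,I_n)$,
\[
p(\psi-\|\mu\|)
=\E\big[(u\cdot\bx-t)(\mathbf 1_H(\bx)-\mathbf 1_A(\bx))\big]
=\E\big[|u\cdot\bx-t|\cdot\mathbf 1_{A\triangle H}(\bx)\big].
\]
Let $B=H\setminus A$ if $t\ge0$, and $B=A\setminus H$ if $t<0$. Then $B$ lies on
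a side of the hyperplane $u\cdot x=t$ on which the density of $u\cdot\bx$ is at
most $\varphi(t)$. So the part of $B$ where $|u\cdot x-t|>s$ has volume at least
$\delta-s\varphi(t)$. Integrating over $s$,
\[
p(\psi-\|\mu\|)\ge\int_0^{\delta/\varphi(t)}(\delta-s\varphi(t))\,ds
=\frac{\delta^2}{2p\psi}.
\]
Thus $V(p)-W\ge\psi(\psi-\|\mu\|)\ge\delta^2/(2p^2)\ge0$. If $f$ is $\eps$-far,
then $2\delta\ge\eps p$, and the claim follows.
\end{proof}

All three testers compare an estimate of $W$ with an estimate of $V(p)$. Except
on halfspaces, each estimate only has to be accurate on one side.

\begin{definition}
An estimate $\hW$ is \emph{good} if $\hW\le W+\eta$ and, when $f$ is a halfspace,
also $\hW\ge W-\eta$. An estimate $\hV$ is \emph{good} if $\hV\ge V(p)-\eta$ and,
when $f$ is a halfspace, also $\hV\le V(p)+\eta$.
\end{definition}

\begin{corollary}\label{cor:rule}
If $\hW$ and $\hV$ are good, then the rule ``accept if and only if
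$\hV-\hW\le2\eta$'' accepts halfspaces and rejects $\eps$-far functions.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:gap}. For a halfspace, $\hV-\hW\le V(p)-W+2\eta=2\eta$. For
an $\eps$-far function, $\hV-\hW\ge\eps^2/8-2\eta=3\eta$.
\end{proof}

The next lemma is the usual derivation of the level-$k$ inequalities.

\begin{lemma}\label{lem:taylor}
We have $w_2\le8L^2$, and $|S(\rho)-1-\rho W|\le8L^2\rho^2$ whenever
$|\rho|\le1/L$.
\end{lemma}

\begin{proof}
Facts~\ref{fact:hermite} and~\ref{fact:hyper} with $r=1/L$ give
$\sum_jw_jL^{-j}=S(1/L)\le p^{-2/L}\le e^2<8$. Hence $w_2\le8L^2$, and
$\sum_{j\ge2}w_j|\rho|^j\le(\rho L)^2\sum_{j\ge2}w_jL^{-j}\le8L^2\rho^2$.
\end{proof}

\subsection{The four-point lemma}

Fix $\rho\in(0,1)$ and let $\kappa=\sqrt{1-\rho^2}$. For $x,y\in\R^n$ define
\[
x':=\kappa x+\rho y,\qquad y':=\kappa y-\rho x,\qquad
Z(x,y):=f(x')\,\big(2-f(y')\big)\in\{0,1,2\}.
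\]

\begin{lemma}\label{lem:four}
Let $\bZ$ be the value of $Z$ on two independent draws from $\SAMP(f)$. Then
$\E[\bZ]\le S(\rho)$. If $f$ is a halfspace, then also $\E[\bZ]\ge2-S(-\rho)$.
\end{lemma}

\begin{proof}
Let $\bx,\by\sim N(0,I_n)$ be independent and \emph{unconditioned}, and write
\[
(\bm a,\bm b,\bm c,\bm d):=\big(f(\bx),f(\bx'),f(\by),f(\by')\big).
\]
The correlation matrix of $(\bx,\bx',\by,\by')$ is
\[
\begin{pmatrix}
1&\kappa&0&-\rho\\ \kappa&1&\rho&0\\ 0&\rho&1&\kappa\\ -\rho&0&\kappa&1
\end{pmatrix}.
\]
Reading off its entries gives
\begin{equation}\label{eq:pairs}
\E[\bm{ac}]=\E[\bm{bd}]=p^2,\qquad \E[\bm{bc}]=p^2S(\rho),\qquad
\E[\bm{ad}]=p^2S(-\rho).
\end{equation}
The matrix is unchanged when the order of the four points is reversed, so
$\E[\bm{abc}]=\E[\bm{bcd}]$. Drawing two samples from $\SAMP(f)$ amounts to
conditioning on $\bm{ac}=1$. Therefore
\begin{equation}\label{eq:key}
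p^2\,\E[\bZ]=\E[\bm{ac}(2\bm b-\bm{bd})]
=\E[\bm{abc}+\bm{bcd}-\bm{abcd}]=\E[\bm{bc}\max(\bm a,\bm d)].
\end{equation}
The right side is at most $\E[\bm{bc}]=p^2S(\rho)$, which proves the first claim.

Now let $f$ be a halfspace. The points $(1,0)$, $(\kappa,\rho)$, $(0,1)$,
$(-\rho,\kappa)$ lie on the unit circle in this order, so the chord joining the
first and third meets the chord joining the second and fourth. Applying the
linear map $(\alpha,\beta)\mapsto\alpha\bx+\beta\by$, we see that the segments
$[\bx,\by]$ and $[\bx',\by']$ meet. Both $f^{-1}(1)$ and $f^{-1}(0)$ are convex,
so $(\bm a,\bm b,\bm c,\bm d)$ is never $(1,0,1,0)$ or $(0,1,0,1)$. Every other
choice of four bits satisfies
\begin{equation}\label{eq:bits}
bc\max(a,d)\ \ge\ ac+bd-ad .
\end{equation}
Indeed, for $(a,d)=(0,0),(1,1),(1,0),(0,1)$ this reads $0\ge0$, $bc\ge b+c-1$,
$bc\ge c$ and $bc\ge b$ respectively. The first two always hold, and the last two
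fail only on the two excluded patterns. Taking expectations in \eqref{eq:bits}
and using \eqref{eq:pairs} and \eqref{eq:key} gives $\E[\bZ]\ge2-S(-\rho)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

\begin{algorithm}[ht]
\caption{\textsc{Rotate}, an estimator of $W$ from samples and queries.}
\textbf{Input:} $\SAMP(f)$, $\MQ(f)$, $\eps$, and $L\ge\max\{1,\ln(1/p)\}$.\\
\textbf{Output:} A number $\hW$.
\begin{enumerate}
\item Set $\rho:=\eta/(16L^2)$ and $k:=\lceil80/(\rho\eta)^2\rceil$.
\item Repeat $k$ times: draw $\bx,\by$ from $\SAMP(f)$, query $f$ at $\bx'$ and
$\by'$, and record $Z(\bx,\by)$.
\item Output $\hW:=(\overline Z-1)/\rho$, where $\overline Z$ is the average of
the recorded values.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:rotate}
\textsc{Rotate} makes $O(L^4/\eps^8)$ oracle calls, and its output is good with
probability at least $19/20$.
\end{lemma}

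\begin{proof}
It makes $4k=O(L^4/\eta^4)$ calls. Since $8L^2\rho=\eta/2$,
Lemmas~\ref{lem:taylor} and~\ref{lem:four} give $\E[\hW]\le W+\eta/2$. When $f$
is a halfspace, they also give $\E[\hW]\ge W-\eta/2$. As $\bZ\in[0,2]$, we have
$\Var[\hW]\le1/(k\rho^2)\le\eta^2/80$. By Chebyshev's inequality, $\hW$ is within
$\eta/2$ of its mean with probability at least $19/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We may replace $\hat p$ by $\min\{\hat p,1\}$. Set
\begin{equation}\label{eq:given}
L:=1+\ln(1/\hat p),\qquad \hV:=V(\hat p).
\end{equation}
Since $|\ln(\hat p/p)|\le\zeta=\eta/2$, we have
$\max\{1,\ln(1/p)\}\le L=O(\log(2/p))$, and $\hV$ is good by Lemma~\ref{lem:V}.
The tester obtains $\hW$ from \textsc{Rotate} and accepts if and only if
$\hV-\hW\le2\eta$. Correctness and the number of calls follow from
Corollary~\ref{cor:rule} and Lemma~\ref{lem:rotate}.
\end{proof}

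\section{Testing from samples alone: Proof of Theorem~\ref{thm:2}}

Define $L$ and $\hV$ by \eqref{eq:given}. Let $\overline{\bx}$ and
$\overline{\by}$ be the averages of two independent batches of
\[
k:=\big\lceil 800L^2/\eta^2+7(\sqrt n+4L)/\eta\big\rceil
=O\big(\eps^{-2}\sqrt n+\eps^{-4}L^2\big)
\]
samples each, and set $\hW:=\overline{\bx}\cdot\overline{\by}$. The tester
applies the rule of Corollary~\ref{cor:rule}, so it suffices to show that
$|\hW-W|\le\eta$ with probability at least $19/20$.

Let $\Sigma$ be the covariance matrix of $\SAMP(f)$, and let
$M=\Sigma+\mu\mu^\top$ be its matrix of second moments. The degree-$2$ Hermite
polynomials are $(x_i^2-1)/\sqrt2$ and $x_ix_j$ for $i<j$. Hence
$\|M-I\|_F^2=2w_2$, which is at most $16L^2$ by Lemma~\ref{lem:taylor}. Since
$0\preceq\Sigma\preceq M$, it follows that
\[
\|\Sigma\|_{\mathrm{op}}\le1+4L\le5L,\qquad \|\Sigma\|_F\le\sqrt n+4L .
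\]
Also, $\|\mu\|^2\le V(p)\le2L$ by Lemmas~\ref{lem:V} and~\ref{lem:gap}. Now write
\[
\hW-W=\mu\cdot(\overline{\bx}-\mu)+\mu\cdot(\overline{\by}-\mu)
+(\overline{\bx}-\mu)\cdot(\overline{\by}-\mu).
\]
The three terms have mean zero and are pairwise uncorrelated, so
\[
\E\big[(\hW-W)^2\big]=\frac{2\mu^\top\Sigma\mu}{k}+\frac{\|\Sigma\|_F^2}{k^2}
\le\frac{20L^2}{k}+\frac{(\sqrt n+4L)^2}{k^2}\le\frac{\eta^2}{20}.
\]
Chebyshev's inequality completes the proof.\qed

\section{Testing without a volume estimate: Proof of Theorem~\ref{thm:3}}

\subsection{Structural ingredients}

Like its counterpart in \cite{CDHNSY26b}, this section uses Borell's inequality.
No stability version is needed.

\begin{fact}[Borell \cite{Bor85}]\label{fact:borell}
Let $A\subseteq\R^n$ be measurable, and let $H$ be a halfspace of the same
Gaussian volume. If $\bx,\by$ are $r$-correlated with $r\in[0,1]$, then
$\Pr[\bx\in A,\ \by\notin A]\ge\Pr[\bx\in H,\ \by\notin H]$.
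\end{fact}

For $0<\theta\le1$, define the normalized noise sensitivity
\[
N:=\frac{\sqrt{2\pi}}{\theta}\cdot
\Pr_{\bx\sim\SAMP(f),\ \bz\sim N(0,I_n)}
\big[f(\bx\cos\theta+\bz\sin\theta)=0\big].
\]

\begin{lemma}\label{lem:ns}
Every $f$ has $N^2\ge V(p)-4L^2\theta^2$. If $f$ is a halfspace, then also
$N\le\psi$.
\end{lemma}

\begin{proof}
If $p=1$, then $N=\psi=0$. Otherwise, by Fact~\ref{fact:borell}, it is enough to
prove both claims for the halfspace $H=\{x:x_1\ge t\}$. For independent
$\bx,\bz\sim N(0,I_n)$ and $\by=\bx\cos\theta+\bz\sin\theta$, we have the
classical formula
\begin{equation}\label{eq:sheppard}
\Pr[\bx\in H,\ \by\notin H]
=\frac1{2\pi}\int_0^\theta\exp\Big(-\frac{t^2}{2\cos^2(s/2)}\Big)\,ds .
\end{equation}
To verify it, note that the left side is unchanged when $H$ is complemented, so
we may assume $t\ge0$. Write $(\bx_1,\bz_1)=\bm R(\cos\bm\omega,\sin\bm\omega)$.
Here $\bm\omega$ is a uniform angle independent of $\bm R$, and
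$\Pr[\bm R>r]=e^{-r^2/2}$. Then $\by_1=\bm R\cos(\bm\omega-\theta)$. Given
$\bm R$, the angles $\omega$ with $\bm R\cos\omega\ge t$ form a possibly empty
arc of length $\bm\ell\le\pi$. The conditional probability that $\bm\omega$ lies
in this arc while $\bm\omega-\theta$ does not is $\min(\bm\ell,\theta)/2\pi$.
Finally, $\E[\min(\bm\ell,\theta)]=\int_0^\theta\Pr[\bm\ell>s]\,ds$ and
$\Pr[\bm\ell>s]=\Pr[\bm R\cos(s/2)>t]$. This proves \eqref{eq:sheppard}.

Using $1/\cos^2=1+\tan^2$ and $e^{-t^2/2}=\sqrt{2\pi}\,p\psi$, we obtain
\[
N=\psi\cdot\frac1\theta\int_0^\theta e^{-t^2\tan^2(s/2)/2}\,ds .
\]
Since $\tan(s/2)\le\theta$ on $[0,\theta]$, this gives
$\psi e^{-t^2\theta^2/2}\le N\le\psi$, and so $N^2\ge V(p)-(t\psi)^2\theta^2$.
It remains to check that $|t|\psi\le2L$, which follows from Lemma~\ref{lem:V}.
For $t\ge0$ we have $t\psi\le\psi^2\le2L$. For $t<0$ we have
$|t|\psi\le\psi(\psi-t)\le1$.
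\end{proof}

\subsection{Analysis of Algorithm~\ref{alg:unknown}: Proof of Theorem~\ref{thm:3}}

\begin{algorithm}[ht]
\caption{A dimension-free tester for functions of unknown volume.}
\label{alg:unknown}
\textbf{Input:} $\SAMP(f)$, $\MQ(f)$, $\eps$, and $\pmin\le p$.\\
\textbf{Output:} ``Accept'' or ``reject.''
\begin{enumerate}
\item Set $L:=1+\ln(1/\pmin)$, $\theta:=\sqrt\eta/(3L)$ and
$\beta:=\eta/(10\sqrt L)$.
\item Estimate the probability in the definition of $N$ by its frequency in
$k:=\lceil40/(\theta\beta)^2\rceil$ independent trials. Let $\hN$ be the
resulting estimate of $N$, and set $\hV:=\hN^2$.
\item Obtain $\hW$ from \textsc{Rotate}, and accept if and only if
$\hV-\hW\le2\eta$.
\end{enumerate}
\end{algorithm}

\noindent{\bf Correctness analysis.}
We have $\E[\hN]=N$ and $\Var[\hN]\le2\pi/(4k\theta^2)\le\beta^2/20$. So
$|\hN-N|\le\beta$ with probability at least $19/20$. We show that $\hV$ is good
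whenever this holds. Note that $2\beta\psi\le0.3\eta$, because $\psi^2\le2L$.

If $f$ is a halfspace, then Lemma~\ref{lem:ns} gives
$\hV\le(\psi+\beta)^2\le V(p)+0.3\eta+\beta^2\le V(p)+\eta$. For arbitrary $f$,
let $N_0=\min\{N,\psi\}$. By Lemma~\ref{lem:ns} and the choice of $\theta$, we
have $N_0^2\ge V(p)-\eta/2$. Since $\hN\ge\max\{N_0-\beta,0\}$,
\[
\hV\ge N_0^2-2\beta N_0\ge V(p)-\eta/2-0.3\eta\ge V(p)-\eta .
\]
By Lemma~\ref{lem:rotate} and a union bound, $\hV$ and $\hW$ are both good with
probability at least $9/10$. In that case the output is correct, by
Corollary~\ref{cor:rule}.

\medskip\noindent{\bf Complexity analysis.}
Step~2 makes $O(L^3/\eps^6)$ oracle calls and Step~3 makes $O(L^4/\eps^8)$. This
proves Theorem~\ref{thm:3}.\qed

\end{document}
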